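\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Morse}{\operatorname{Morse}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Sharp multiplicity of semiclassical states on a critical manifold\\ for nonlinear Schr\"odinger equations with electromagnetic fields}
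\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is concerned with the equation
\[
i\e\,\de_t\psi=\Big(\frac{\e}{i}\n-A(x)\Big)^2\psi+P(x)\psi-K(x)|\psi|^{p-1}\psi,\qquad x\in\Rn,
\]
where $n\ge2$, $p>1$, and $p<\frac{n+2}{n-2}$ if $n\ge3$. The small parameter $\e$ plays the role of the Planck constant, $P$ is an electric potential, and $A$ is a magnetic potential with field $B_{jk}=\de_jA_k-\de_kA_j$. Put $W=P-E$. A standing wave $\psi=e^{-iEt/\e}u(x/\e)$ solves the equation when
\begin{equation}\tag{$S_\e$}
\Big(\frac{\n}{i}-A(\e x)\Big)^2u+W(\e x)u=K(\e x)|u|^{p-1}u,\qquad u\colon\Rn\to\C .
\end{equation}
Solutions come in orbits $\{e^{i\sigma}u\}$, and it is orbits that we count.

For $A=0$, the study of solutions concentrating at a point as $\e\to0$ began with Floer and Weinstein \cite{FW}. For the magnetic equation the first existence results are due to Esteban and Lions \cite{EL}, and the first semiclassical ones to Kurata \cite{Ku} and Cingolani \cite{Ci}. Concentration takes place at critical points of
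\[
\Lambda=W^{\theta}K^{-2/(p-1)},\qquad \theta=\frac{p+1}{p-1}-\frac n2 .
\]
Let $M$ be a compact manifold of critical points of $\Lambda$, non-degenerate in the sense of Bott. Let $\ell(M)$ be one plus its real cup-length. Ambrosetti, Malchiodi and Secchi \cite{AMS} found $\ell(M)$ solutions concentrating near $M$ when $A=0$. The main theorem of Cingolani and Secchi \cite{CS} gives $\ell(M)$ orbits in the magnetic case. It assumes that $\inf W>0$, $K>0$, that $A\in C^1$ is bounded with bounded Jacobian, and that $W,K\in C^2$ are bounded with bounded Hessians. (In \cite{CS} our $W$ is written $1+V$, and the sign of the exponent of $K$ in $\Lambda$ is misprinted.) For sets of local minima or maxima, both papers replace $\ell(M)$ by a Lusternik--Schnirelmann category.

Later work enlarged the class of equations. Unbounded magnetic potentials are treated in \cite{CS2,CJS}, and singular electric potentials in \cite{Ba}. Cingolani, Jeanjean and Tanaka \cite{CJT} proved a cup-length bound, over any field, at local minima for Berestycki--Lions nonlinearities. To our knowledge the count itself has not been improved: on a critical manifold of saddle type the known bound is still a cup-length (see also \cite{RS}). Local uniqueness and exact counts have been obtained for $A=0$ under additional conditions on higher derivatives of the potential; see \cite{Gr,CLL,LTZ}, and \cite{GLWY} for a related system. Wang and Zhao \cite{WZ} showed that $|B|$ locates the spikes when $W$ and $K$ are constant.

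\smallskip
We address the following question: {\sl what is the largest number of single-spike solutions that $M$ forces to exist?}
\smallskip

We need regularity only near $M$, and no growth condition on $A$ or $W$. Our assumptions are:
\begin{itemize}
\item[(H1)] $A\in L^2_{\rm loc}(\Rn,\Rn)$, $W\in L^1_{\rm loc}(\Rn)$, $\operatorname{ess\,inf}W>0$, and $K\in L^\infty(\Rn)$ is real valued.
\item[(H2)] On some open set $\Omega$ one has $A\in C^1$, $W,K\in C^2$ and $K>0$.
\item[(H3)] $M\subset\Omega$ is a compact connected $C^\infty$ submanifold without boundary, and $\n\Lambda(m)=0$, $\ker\Lambda''(m)=T_mM$ for all $m\in M$.
\end{itemize}
Let $\Crit(M)$ be the least number of critical points of a smooth function on $M$ (see \cite{Ta,CLOT}), so that $\ell(M)\le\cat(M)\le\Crit(M)$. We begin with the simplest form of our result.

\begin{theorem}\label{th:1}
Under {\rm (H1)--(H3)}, for all small $\e>0$ problem $(S_\e)$ has at least $\Crit(M)$ orbits of solutions concentrating near points of $M$.
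\end{theorem}

In fact we describe all the single-spike solutions near $M$. Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$, and set
\[
U_\xi(y)=\Big(\frac{W(\xi)}{K(\xi)}\Big)^{\frac1{p-1}}U\big(W(\xi)^{1/2}y\big),\qquad
z_\xi(x)=e^{iA(\xi)\cdot y}\chi_0(\e y)U_\xi(y),\qquad y=x-\frac\xi\e .
\]
Here $\chi_0$ is a cut-off function; it is fixed in Section 2, where the energy norm $\|\cdot\|_\e$ is also defined. Denote by $\mathcal S_{\e,\delta}$ the set of orbits that contain a solution $u$ of $(S_\e)$ with $\|u-z_\xi\|_\e<\delta$ for some $\xi$ such that $\dist(\xi,M)<\delta$. An orbit is \emph{non-degenerate} if the kernel of the linearized equation at $u$ is $\R\,iu$.

A critical point $m_0$ of a smooth function $h$ has \emph{finite order} if $|\n h(m)|\ge c\dist(m,m_0)^N$ near $m_0$, for some $c,N>0$. By the \L ojasiewicz inequality this holds at every isolated critical point of a real analytic function. Let $\Crit^*(M)$ be the least number of critical points of a smooth function on $M$ whose critical points all have finite order. Let $\Morse(M)$ be the least number of critical points of a Morse function. Then $\Crit\le\Crit^*\le\Morse$.

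\begin{theorem}\label{th:2}
Assume {\rm (H1)--(H3)}. There are $\delta_0>0$ and functions $g_\e\in C^2(M)$ with the following property. If $0<\delta\le\delta_0$ and $0<\e<\e_\delta$, then $\mathcal S_{\e,\delta}$ is in bijection with the set of critical points of $g_\e$. Each orbit in $\mathcal S_{\e,\delta}$ contains a solution with $\|u-z_\xi\|_\e\le C\e$, where $\dist(\xi,M)\to0$ uniformly as $\e\to0$. The number $N(\e)=\#\mathcal S_{\e,\delta}$ satisfies:
\begin{itemize}
\item[\rm(i)] $N(\e)\ge\Crit(M)$;
\item[\rm(ii)] $N(\e)\ge\Morse(M)$ if all the orbits are non-degenerate;
\item[\rm(iii)] $N(\e)\ge\Crit^*(M)$ if $A=0$, $K\ge0$ and $W\in L^\infty_{\rm loc}$.
\end{itemize}
\end{theorem}

The next theorem is a converse. Its examples satisfy the hypotheses of \cite{CS}.

\begin{theorem}\label{th:3}
Let $M\subset\Rn$ be any compact connected smooth submanifold without boundary. Let $h\in C^\infty(M)$ have exactly $N$ critical points, all of finite order. Take $A=0$ and $W=1$. Then there is $K\in C^\infty(\Rn)$, with $\frac12\le K\le\frac32$ and $K-1$ compactly supported, such that {\rm (H3)} holds and $N(\e_k)=N$ along a sequence $\e_k\to0$. If $h$ is a Morse function, one can arrange that for all small $\e$ there are exactly $N$ orbits, all non-degenerate.
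\end{theorem}

Define the \emph{best constant} for $M$ as the minimum of $\liminf_{\e\to0}N(\e)$ over all data satisfying (H1)--(H3).

\begin{corollary}\label{cor}
The best constant lies between $\Crit(M)$ and $\Crit^*(M)$. It equals $\Crit(M)$ for every $M$ if $n\le3$. In the class of data of Theorem \ref{th:2}{\rm(iii)} it equals $\Crit^*(M)$, for every $n$ and $M$. The bound in Theorem \ref{th:2}{\rm(ii)} is attained for every $n$ and $M$.
\end{corollary}

The gain over \cite{AMS,CS} can be arbitrarily large. Let $M$ be a lens space $S^{2k-1}/\mathbb Z_q$, with $q$ an odd prime. Then $\ell(M)=2$, and the best choice of coefficient field raises the cup-length bound only to $k+1$. On the other hand $\cat(M)=2k$ (see \cite{CLOT}). Also $\Morse(M)=2k$, as one sees by perturbing the $k$ critical circles of $\sum_jj|z_j|^2$. So the best constant is exactly $2k$.

One point remains open. For $n\ge4$ and $A\ne0$, we determine the best constant only when $\Crit(M)=\Crit^*(M)$. We know of no manifold for which these two numbers differ, but we have not proved that they always agree. This is a problem of differential topology, close to the conjecture on exotic critical points in \cite{ST}.

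Let us outline the proofs. As in \cite{AMS,CS}, we reduce $(S_\e)$ to the search for critical points of a function $\Psi_\e$ of $\xi$. Those papers compare $\Psi_\e$ with a multiple of $\Lambda$ in $C^1$. We prove convergence in $C^2$, although $A$ is only $C^1$ and $p$ may be close to $1$. The tool is a local Pohozaev identity, which expresses $\n\Psi_\e$ as a total force acting on the spike. Identities of this kind were used to locate magnetic spikes in \cite{SS}, and to prove local uniqueness in \cite{CLL}. When we differentiate it, two magnetic terms of order one appear, and they cancel. Convergence in $C^2$ allows a second reduction, onto $M$ itself; this last step is classical in finite dimensions, see \cite{We}. When $A=0$ the problem is real analytic in a suitable weighted space. This gives Theorem \ref{th:2}(iii), and it lets us prescribe finitely many jets of $g_\e$ in the proof of Theorem \ref{th:3}.

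\begin{center}\textbf{Notation}\end{center}
\begin{enumerate}
\item $\BB_R$ is the ball of radius $R$ centred at $0$, and $X_\delta$ is the open $\delta$-neighbourhood of a set $X\subset\Rn$.
\item In Sections 2--4, repeated coordinate indices are summed from $1$ to $n$.
\item A function $\phi$ is identified with the real functional $v\mapsto\re\int\phi\bar v$.
\item Unless stated otherwise, the constants $C,c>0$ and the Landau symbols are uniform in $\xi$ and in small $\e$.
\end{enumerate}

\section{The variational setting}

Put $D=\n-iA(\e x)$. Let $E_\e$ be the real Hilbert space obtained by completing $C_c^\infty(\Rn,\C)$ in the norm
\[
\|u\|_\e^2=\int|Du|^2+W(\e x)|u|^2 .
\]
The diamagnetic inequality $|\n|u||\le|Du|$ gives $\|u\|_{L^q}\le C\|u\|_\e$ for $2\le q\le p+1$. By solutions of $(S_\e)$ we mean critical points of
\[
f_\e(u)=\frac12\|u\|_\e^2-\frac1{p+1}\int K(\e x)|u|^{p+1}.
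\]
This functional is $C^2$, and $f_\e''$ is H\"older continuous on bounded sets, uniformly in $\e$.

Fix a bounded open neighbourhood $\mathcal U$ of $M$ and $r>0$ with $\overline{\mathcal U_{5r}}\subset\Omega$. Fix a radial $\chi_0\in C_c^\infty(\BB_{2r})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $\BB_r$, and write $\chi(y)=\chi_0(\e y)$.

Given $\xi\in\mathcal U$, we compute in the \emph{frame at $\xi$}. This means that we use the variable $y=x-\xi/\e$ and remove the factor $e^{iA(\xi)\cdot y}$ from all functions, keeping their names. Then
\[
z_\xi=\chi U_\xi,\qquad D=\n-ia,\qquad a(y)=A(\xi+\e y)-A(\xi).
\]
When no argument is shown, $W$, $K$, $B_{jk}$ and the derivatives of $W,K$ are evaluated at $\xi+\e y$. On $\BB_{4r/\e}$ we have
\begin{equation}\label{coef}
|a|+|W-W(\xi)|+|K-K(\xi)|\le C\e|y|,\qquad|\n a|\le C\e,\qquad[D_j,D_k]=-i\e B_{jk}.
\end{equation}
Hence $\|u\|_{H^1(\BB_{4r/\e})}\le C\|u\|_\e$. The two norms are uniformly equivalent on functions supported in that ball.

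The function $U_\xi$ solves $-\Delta U_\xi+W(\xi)U_\xi=K(\xi)U_\xi^p$. It is radially strictly decreasing, and it decays exponentially together with its derivatives. By scaling, its energy is $c_0\Lambda(\xi)$, where $c_0=(\frac12-\frac1{p+1})\int U^{p+1}$. Since $U_\xi$ is a critical point of that energy,
\begin{equation}\label{dLambda}
c_0\,\de_k\Lambda(\xi)=\frac{\de_kW(\xi)}2\int U_\xi^2-\frac{\de_kK(\xi)}{p+1}\int U_\xi^{p+1}.
\end{equation}
We shall use the non-degeneracy of $U$ \cite{Kw,CGNT}: the kernel in $H^1(\Rn,\C)$ of
\[
L_\xi\phi=-\Delta\phi+W(\xi)\phi-K(\xi)U_\xi^{p-1}(p\re\phi+i\im\phi)
\]
is the real span of $iU_\xi,\de_1U_\xi,\dots,\de_nU_\xi$.

\begin{lemma}\label{lem:z}
The map $\xi\mapsto z_\xi\in E_\e$ is $C^1$ on $\mathcal U$, with $\|\de_\xi z_\xi\|_\e\le C/\e$. Moreover $\|f_\e'(z_\xi)\|\le C\e$.
\end{lemma}

\begin{proof}
The first claim follows by differentiating the formula for $z_\xi$. For the second, expand
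\begin{equation}\label{expand}
-D_jD_j=-\Delta+2ia\cdot\n+i\operatorname{div}a+|a|^2 .
\end{equation}
By \eqref{coef} and the exponential decay of $U_\xi$, the function $-D_jD_jz_\xi+Wz_\xi-Kz_\xi^p$ is $O(\e)$ in $L^2$.
\end{proof}

\section{The invertibility of the constrained linearization}

We fix the position of a spike by conditions on $|u|$ alone, so that the Lagrange multipliers enter as a real potential. Choose a nonzero, radially non-increasing function $\omega\in C_c^\infty(\BB_1)$. Then
\begin{equation}\label{cxi}
\int\de_j\omega\,U_\xi\,\de_kU_\xi=c(\xi)\delta_{jk},\qquad c(\xi)\ge c>0 .
\end{equation}
In the frame at $\xi$, consider the following system for $(u,\lambda_0,\lambda)\in E_\e\times\R\times\Rn$:
\begin{equation}\label{sys}
f_\e'(u)=\lambda_0\,i\omega U_\xi+(\lambda\cdot\n\omega)u,\qquad\int\omega U_\xi\im u=0,\qquad\frac12\int|u|^2\n\omega=0 .
\end{equation}
Its linearization at $(u,\lambda_0,\lambda)$ is the symmetric operator
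\[
\mathcal A(\phi,\mu_0,\mu)=\Big(\mathcal H\phi-\mu_0\,i\omega U_\xi-(\mu\cdot\n\omega)u,\ \ -\!\int\omega U_\xi\im\phi,\ \ -\re\!\int\bar u\phi\,\n\omega\Big),
\]
where $\mathcal H=f_\e''(u)-\lambda\cdot\n\omega$. Let $\mathcal A_\xi^0$ be the operator on $H^1(\Rn,\C)\times\R^{n+1}$ obtained by replacing $\mathcal H$ with $L_\xi$ and $u$ with $U_\xi$.

\begin{lemma}\label{lem:A0}
$\mathcal A^0_\xi$ is injective for every $\xi\in\overline{\mathcal U}$.
\end{lemma}

\begin{proof}
Let $\mathcal A_\xi^0(\phi,\mu_0,\mu)=0$. Test the first component with $iU_\xi$ and with $\de_kU_\xi$. By \eqref{cxi} we get $\mu_0=0$ and $\mu=0$. Thus $\phi\in\ker L_\xi$, and the remaining components force $\phi=0$.
\end{proof}

\begin{lemma}\label{lem:A}
There is $\rho>0$ such that, for small $\e$, $\xi\in\mathcal U$ and $\|u-z_\xi\|_\e+|\lambda|\le\rho$, the operator $\mathcal A$ is invertible from $E_\e\times\R^{n+1}$ onto its dual, and $\|\mathcal A^{-1}\|\le C$.
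\end{lemma}

\begin{proof}
By the uniform continuity of $f_\e''$, it is enough to treat $(u,\lambda)=(z_\xi,0)$. By symmetry, it is enough to bound $\mathcal A$ from below.

If this fails, there are $\e_k\to0$, $\xi_k\to\xi$ and unit vectors $(\phi_k,\mu_{0,k},\mu_k)$ whose images tend to zero. Work in the frame at $\xi_k$. Along a subsequence, $\phi_k\to\phi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, with $\phi\in H^1(\Rn,\C)$, and the multipliers converge. By \eqref{coef} the limit lies in $\ker\mathcal A_\xi^0$, so it is zero. Therefore $f_{\e_k}''(z_{\xi_k})[\phi_k,\phi_k]\to0$ and $\int U_{\xi_k}^{p-1}|\phi_k|^2\to0$. This gives $\|\phi_k\|_{\e_k}\to0$, a contradiction.
\end{proof}

\section{The finite dimensional reduction}

We first parametrize the single-spike solutions by the critical points of a function $\Psi_\e$ on $\mathcal U$. We then compute the limit of $\Psi_\e$ and of its first two derivatives.

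\subsection{The Liapunov--Schmidt procedure}

\begin{lemma}\label{lem:red}
After decreasing $\rho$, for small $\e$ and $\xi\in\mathcal U$ the system \eqref{sys} has a unique solution with $\|u-z_\xi\|_\e+|\lambda_0|+|\lambda|\le\rho$. It has the form $(u_\xi,0,\lambda(\xi))$, it is $C^1$ in $\xi$, and
\begin{equation}\label{small}
\|u_\xi-z_\xi\|_\e+|\lambda(\xi)|\le C\e .
\end{equation}
The function $\Psi_\e(\xi)=f_\e(u_\xi)$ is $C^2$, and
\begin{equation}\label{grad}
\e\n\Psi_\e=-T\lambda,\qquad\text{where}\quad T_{jk}=-\frac12\int|u_\xi|^2\de_j\de_k\omega=c(\xi)\delta_{jk}+O(\e).
\end{equation}
In particular, $u_\xi$ solves $(S_\e)$ if and only if $\n\Psi_\e(\xi)=0$.
\end{lemma}

\begin{proof}
The point $(z_\xi,0,0)$ satisfies the constraints, and by Lemma \ref{lem:z} it satisfies the first equation up to $O(\e)$. Lemma \ref{lem:A} and the contraction principle give existence, uniqueness and the bound $O(\e)$. Written in the variable $x$, the system is $C^1$ in $\xi$, so the implicit function theorem gives the $C^1$ dependence. Testing the first equation with $iu_\xi$ yields $\lambda_0\int\omega U_\xi\re u_\xi=0$, hence $\lambda_0=0$.

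We always denote by $\de_{\xi_k}u_\xi$ the derivative of the map $\xi\mapsto u_\xi\in E_\e$, taken before passing to the frame. Differentiating the last constraint gives
\begin{equation}\label{dconstr}
\re\int\de_j\omega\,\bar u_\xi\,\de_{\xi_k}u_\xi=-\e^{-1}T_{jk}.
\end{equation}
Since $\de_k\Psi_\e=\re\int(\lambda\cdot\n\omega)\bar u_\xi\,\de_{\xi_k}u_\xi$, formula \eqref{grad} follows. Both $T$ and $\lambda$ are $C^1$, so $\Psi_\e$ is $C^2$.
\end{proof}

\begin{lemma}\label{lem:all}
There is $\delta_0>0$ such that the following hold for small $\e$.
\begin{itemize}
\item[\rm(a)] If $u$ solves $(S_\e)$ and $\|u-z_\xi\|_\e<\delta_0$ with $\xi\in M_{\delta_0}$, then $u=e^{i\sigma}u_{\xi'}$ for some $\sigma$ and some $\xi'$ with $|\xi'-\xi|\le\e$.
\item[\rm(b)] If $|u_\xi|=|u_{\xi'}|$, then $\xi=\xi'$.
\item[\rm(c)] At a critical point $\xi$ of $\Psi_\e$, $\ \dim\ker f_\e''(u_\xi)=1+\dim\ker\Psi_\e''(\xi)$.
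\end{itemize}
\end{lemma}

\begin{proof}
In the frame at $\xi$, put $\beta_u(t)=\frac12\int|u(y)|^2\n\omega(y-t)\,dy$ for $|t|\le1$. Then $\beta_{z_\xi}(0)=0$, $\beta_{z_\xi}'(0)=c(\xi)I$, and $\|\beta_u-\beta_{z_\xi}\|_{C^1}\le C\|u-z_\xi\|_\e$ for $u$ near $z_\xi$. So there is $t_0\in(0,1)$ with this property: if $\|u-z_\xi\|_\e<\delta_0$ and $\delta_0$ is small, then $\beta_u$ has exactly one zero $t$ in $\overline{\BB_{t_0}}$, and $|t|\le C\delta_0$.

(a) Put $\xi'=\xi+\e t$. Then $u$ satisfies the last constraint at $\xi'$, and $\|u-z_{\xi'}\|_\e\le C\delta_0$ by Lemma \ref{lem:z}. A change of phase of size $O(\delta_0)$ ensures the other constraint. The uniqueness in Lemma \ref{lem:red} now applies.

(b) By \eqref{small}, $\||z_\xi|-|z_{\xi'}|\|_{L^2}\le C\e$. For small $\e$ this forces $|\xi'-\xi|\le\e t_0$. Both $0$ and $(\xi'-\xi)/\e$ are zeros of $\beta_{u_\xi}$, so they coincide.

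(c) Write $u=u_\xi$, and let $\de_e$ be the derivative in $\xi$ in the direction $e\in\Rn$. Since $\lambda(\xi)=0$,
\[
f_\e''(u)\,iu=0,\qquad f_\e''(u)\,\de_eu=(\de_e\lambda\cdot\n\omega)u,\qquad\e\Psi_\e''(\xi)e=-T\de_e\lambda .
\]
By \eqref{dconstr}, each $\phi\in E_\e$ is uniquely of the form $\de_eu+i\gamma u+\phi_0$, with $\gamma\in\R$ and with $\phi_0$ satisfying the $n+1$ linearized constraints. The equation $f_\e''(u)\phi=0$ then reads $\mathcal A(\phi_0,0,-\de_e\lambda)=0$. By Lemma \ref{lem:A} this is equivalent to $\phi_0=0$ and $\Psi_\e''(\xi)e=0$.
\end{proof}

\subsection{The reduced functional up to second derivatives}

In this subsection $u=u_\xi$ is written in the frame at $\xi$, and $J_j=\im(\bar uD_ju)$ is its current. Put $\Sigma=\{\e^{-1/2}\le|y|\le3r/\e\}$. For small $\e$ this set contains the support of $\n\chi$.

\begin{lemma}\label{lem:H2}
One has $\|u\|_{L^\infty(\BB_{3r/\e})}\le C$ and $\|u-U_\xi\|_{H^2(\BB_{3r/\e})}\le C\e$. Consequently
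\begin{equation}\label{tails}
\|u\|_{H^2(\Sigma)}\le C\e,\qquad\|J\|_{W^{1,1}(\BB_{3r/\e})}\le C\e,\qquad\|J\|_{W^{1,1}(\Sigma)}\le C\e^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $\BB_{4r/\e}$ the function $u$ solves
\begin{equation}\label{equ}
-D_jD_ju+(W-\lambda\cdot\n\omega)u=K|u|^{p-1}u .
\end{equation}
By \eqref{coef} and \eqref{expand} the coefficients are uniformly bounded there, and $u$ is bounded in $H^1$. Since $p$ is subcritical, the usual bootstrap on unit balls bounds $u$ in $L^\infty(\BB_{1+3r/\e})$.

The difference $w=u-U_\xi$ is $O(\e)$ in $H^1(\BB_{4r/\e})$ by \eqref{small}. Subtract the equation of $U_\xi$ from \eqref{equ}, and use \eqref{coef}, \eqref{small} and the decay of $U_\xi$. This shows that $\Delta w$ is $O(\e)$ in $L^2(\BB_{1+3r/\e})$. Interior estimates give the $H^2$ bound.

Finally, $u\mapsto J$ is a uniformly bounded quadratic map from $H^2$ to $W^{1,1}$, and its value at $U_\xi$ is $-aU_\xi^2=O(\e)$. This gives \eqref{tails}.
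\end{proof}

For $v\in E_\e$ put $e(v)=\frac12|Dv|^2+\frac12W|v|^2-\frac1{p+1}K|v|^{p+1}$, and define
\begin{align*}
P_k(v)&=\int\chi\Big[\frac{\de_kW}2|v|^2-\frac{\de_kK}{p+1}|v|^{p+1}+B_{jk}\im(\bar vD_jv)\Big],\\
Q_k(v)&=\frac1\e\int\Big[e(v)\,\de_k\chi-\re\big(D_jv\,\overline{D_kv}\big)\,\de_j\chi\Big].
\end{align*}
These functionals are $C^1$ on $E_\e$ and invariant under $v\mapsto e^{i\sigma}v$.

\begin{lemma}\label{lem:force}
Fix $\xi$, and with it the frame and the cut-off $\chi$. For all $\xi'$ close enough to $\xi$,
\[
\de_k\Psi_\e(\xi')=P_k(u_{\xi'})+Q_k(u_{\xi'}).
\]
\end{lemma}

\begin{proof}
Let $v=u_{\xi'}$. Test its equation with $\chi D_kv$, which belongs to $E_\e$ by Lemma \ref{lem:H2}. Since $D_jD_kv=D_kD_jv-i\e B_{jk}v$,
\[
\re\int D_jv\,\overline{D_j(\chi D_kv)}=\int\re\big(D_jv\,\overline{D_kv}\big)\de_j\chi-\frac12|Dv|^2\de_k\chi-\e\chi B_{jk}\im(\bar vD_jv).
\]
In the other terms use $\re(v\overline{D_kv})=\frac12\de_k|v|^2$ and integrate by parts. The result is
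\[
f_\e'(v)[\chi D_kv]=-\e\big(P_k(v)+Q_k(v)\big).
\]
Since $\chi=1$ on the support of the multiplier term, that term gives $(T\lambda)_k(\xi')$. By \eqref{grad} this equals $-\e\,\de_k\Psi_\e(\xi')$.
\end{proof}

\begin{proposition}\label{prop:C2}
As $\e\to0$, $\Psi_\e\to c_0\Lambda$ uniformly on $\mathcal U$, together with the first and second derivatives.
\end{proposition}

\begin{proof}
The convergence of $\Psi_\e$ follows from \eqref{small}. That of $\n\Psi_\e$ follows from Lemmas \ref{lem:H2} and \ref{lem:force} and from \eqref{dLambda}. For the Hessian it suffices to work along a sequence $\e\to0$, $\xi=\xi_\e\to\xi_*\in\overline{\mathcal U}$. Write $U_*=U_{\xi_*}$ and $B^*=B(\xi_*)$. Fix $k,l$, and let a dot denote $\de_{\xi_l}$. By Lemma \ref{lem:force},
\begin{equation}\label{hess}
\de_l\de_k\Psi_\e(\xi)=P_k'(u)[\dot u]+Q_k'(u)[\dot u].
\end{equation}

\emph{Step 1: the derivative $\dot u$.} Put
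\[
\eta=\dot u+\e^{-1}\chi D_lu+i\gamma u,
\]
with $\gamma\in\R$ chosen so that $\int\omega U_\xi\im\eta=0$. By \eqref{dconstr} we also have $\re\int\bar u\eta\,\n\omega=0$. Phase invariance gives $\mathcal H(iu)=0$. Differentiating the first equation of \eqref{sys} in $\xi_l$ gives
\[
\mathcal H\dot u=(\dot\lambda\cdot\n\omega)u-\e^{-1}(\lambda\cdot\n\de_l\omega)u .
\]
Next apply $D_l$ to \eqref{equ} and use the commutator in \eqref{coef} twice. In the sense of distributions on $\BB_{3r/\e}$,
\begin{gather*}
\mathcal H(D_lu)=\e\,\Xi+(\lambda\cdot\n\de_l\omega)u,\\
\Xi=i\big(D_j(B_{jl}u)+B_{jl}D_ju\big)-\de_lW\,u+\de_lK\,|u|^{p-1}u .
\end{gather*}
The difference $\mathcal H(\chi D_lu)-\chi\mathcal H(D_lu)=-2\de_j\chi\,D_jD_lu-\Delta\chi\,D_lu$ is $O(\e^2)$ in $L^2$, by \eqref{tails}. Adding these relations we obtain
\[
\mathcal A(\eta,0,\dot\lambda)=\big(\chi\Xi+O(\e),\,0,\,0\big).
\]

Since $B$ is bounded, $\chi\Xi$ is bounded in $E_\e^*$. By Lemma \ref{lem:A}, $\|\eta\|_\e+|\dot\lambda|\le C$. Every weak $H^1_{\rm loc}$ limit point $(\eta_*,\mu)$ of $(\eta,\dot\lambda)$ has $\eta_*\in H^1$ and solves
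\[
\mathcal A^0_{\xi_*}(\eta_*,0,\mu)=\big(2iB^*_{jl}\de_jU_*-\de_lW(\xi_*)U_*+\de_lK(\xi_*)U_*^p,\ 0,\ 0\big).
\]
Now $L_{\xi_*}(iy_jU_*)=-2i\de_jU_*$. Hence one solution is
\begin{equation}\label{etastar}
\eta_*=\de_{\xi_l}U_\xi\big|_{\xi=\xi_*}-iB^*_{jl}\,y_jU_*,\qquad\mu=0;
\end{equation}
the constraints hold because $\re\eta_*$ is even and $\im\eta_*$ is odd. By Lemma \ref{lem:A0} there is no other solution.

\emph{Step 2: the term $Q_k$.} By phase invariance we may replace $\dot u$ by $\eta-\e^{-1}\chi D_lu$ in \eqref{hess}. This function is bounded in $H^1(\Sigma)$, by Step 1 and \eqref{tails}. Since $|\n\chi|\le C\e$, we get $|Q_k'(u)[\dot u]|\le C\|u\|_{H^1(\Sigma)}\to0$.

\emph{Step 3: the contribution of $\eta$.} We may pass to the limit in $P_k'(u)[\eta]$, because $\eta$ is bounded and converges weakly in $H^1_{\rm loc}$, while $\|u-U_*\|_{H^1(\BB_{3r/\e})}\to0$. By \eqref{etastar}, $\im(\bar\eta_*\de_jU_*+U_*\de_j\eta_*)=-B^*_{jl}U_*^2$. Therefore, with all terms evaluated at $\xi_*$,
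\begin{equation}\label{lim1}
P_k'(u)[\eta]\to\de_kW\int U_\xi\,\de_{\xi_l}U_\xi-\de_kK\int U_\xi^p\,\de_{\xi_l}U_\xi-B^*_{jk}B^*_{jl}\int U_*^2 .
\end{equation}

\emph{Step 4: the contribution of $\chi D_lu$.} In the direction $\chi D_lu$, the variation of $|u|^2$ is $\chi\de_l|u|^2$. That of $J_j$ is $\chi\de_lJ_j-\e\chi B_{jl}|u|^2+J_l\de_j\chi$. Integrating by parts in the terms with $W$ and $K$, and using \eqref{tails}, we find
\[
-\frac1\e P_k'(u)[\chi D_lu]=\int\chi^2\Big[\frac{\de_l\de_kW}2|u|^2-\frac{\de_l\de_kK}{p+1}|u|^{p+1}+B_{jk}B_{jl}|u|^2\Big]-\frac1\e\int\chi^2B_{jk}\de_lJ_j+o(1).
\]
We claim that $\e^{-1}\int\chi^2B_{jk}\de_lJ_j\to0$. Split $B=B(\xi)+(B-B(\xi))$. After an integration by parts, the constant part contributes at most $C\|J\|_{L^1(\Sigma)}$. By \eqref{tails}, the other part contributes at most
\[
C\sup_{|y|\le\e^{-1/2}}|B(\xi+\e y)-B(\xi)|+C\e,
\]
which tends to zero because $B$ is continuous. Thus
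\begin{equation}\label{lim2}
-\frac1\e P_k'(u)[\chi D_lu]\to\frac{\de_l\de_kW(\xi_*)}2\int U_*^2-\frac{\de_l\de_kK(\xi_*)}{p+1}\int U_*^{p+1}+B^*_{jk}B^*_{jl}\int U_*^2 .
\end{equation}
In the sum of \eqref{lim1} and \eqref{lim2} the magnetic terms cancel. What remains is the $\xi_l$-derivative of the right-hand side of \eqref{dLambda}, that is, $c_0\de_l\de_k\Lambda(\xi_*)$.
\end{proof}

\section{Proof of the main results}

\subsection{Reduction to $M$}

Since $g_\e$ will only be $C^2$, we need to know that $\Crit(M)$ does not depend on the regularity class. The argument is the usual one for smoothing Liapunov functions.

\begin{lemma}\label{lem:smooth}
Every $g\in C^1(M)$ has at least $\Crit(M)$ critical points.
\end{lemma}

\begin{proof}
Suppose that the critical set $Z$ of $g$ is finite. A partition of unity gives a smooth vector field $V$ on $M\setminus Z$ with $Vg>0$.

Fix $x\notin Z$. Add a small bump near $x$ to get $g_1$ with $Vg_1>0$ on $M\setminus Z$ and $b=g_1(x)\notin g_1(Z)$. Choose $t>0$ so that the compact set $\{|g_1-b|\le2t\}$ misses $Z$. Take a smooth $g_2$ with $|g_2-g_1|<t$ on $M$ and $Vg_2>0$ on that set. Let $\vartheta$ be smooth and non-decreasing, with $\vartheta'>0$ exactly on $(b-t,b+t)$. Then $g^x=\vartheta\circ g_2$ is smooth, $Vg^x\ge0$, and $Vg^x(x)>0$.

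Countably many of the open sets $\{Vg^x>0\}$ cover $M\setminus Z$. Sum the corresponding functions $g^x$ with positive coefficients that decrease fast enough. The sum is smooth and has no critical point outside $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1} and of Theorem \ref{th:2} except {\rm(iii)}]
Decrease $\delta_0$ so that $\overline{M_{2\delta_0}}\subset\mathcal U$ is a tubular neighbourhood. Write its points as $m+s$, with $m\in M$ and $s$ in the normal space $N_mM$. By (H3), $\Lambda''(m)$ is invertible on $N_mM$. If $\delta_0$ and $\e$ are small, Proposition \ref{prop:C2} shows that $\de_s^2\Psi_\e(m+s)$ is as close as we wish to this restriction of $c_0\Lambda''(m)$ for $|s|\le2\delta_0$. Also $\de_s\Psi_\e(m)\to0$ uniformly.

By the contraction principle and the implicit function theorem, the equation $\de_s\Psi_\e(m+s)=0$ has a unique solution $s_\e(m)$ with $|s|\le2\delta_0$. It is $C^1$ in $m$, and it tends to zero uniformly. Define
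\[
g_\e(m)=\Psi_\e(m+s_\e(m)).
\]
In a local trivialization $(t,s)$ of the normal bundle, $\de_tg_\e(t)=(\de_t\Psi_\e)(t,s_\e(t))$. Hence $g_\e$ is $C^2$, and $m\mapsto m+s_\e(m)$ maps its critical points bijectively onto those of $\Psi_\e$ in $M_{2\delta_0}$. Moreover $g_\e''$ is the Schur complement of $\de_s^2\Psi_\e$ in $\Psi_\e''$, so this bijection preserves nullity.

Lemma \ref{lem:red} and Lemma \ref{lem:all}(a),(b) now give the bijection with $\mathcal S_{\e,\delta}$ and the concentration estimate. Lemma \ref{lem:smooth} gives (i), and hence Theorem \ref{th:1}. In case (ii), $g_\e$ is a $C^2$ Morse function by Lemma \ref{lem:all}(c). A smooth function $C^2$-close to it is a Morse function with the same number of critical points.
\end{proof}

\subsection{The equation without magnetic field}

Here $A=0$, $K\ge0$, $W\in L^\infty_{\rm loc}$, and all functions are real. The parameter $\e$ is fixed, and constants may depend on it. Let $G=(-\Delta+W(\e x))^{-1}\colon E_\e^*\to E_\e$; this operator preserves positivity.

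Let $u_0$ be a positive solution of $(S_\e)$. It is continuous, and it tends to zero at infinity by local estimates for the inequality $-\Delta u_0\le Cu_0^p$. Put $\alpha=(p-1)/2$ and introduce the Banach spaces
\[
X=\{v\in E_\e\cap C(\Rn):\ \|v\|_\e+\|v/u_0\|_\infty<\infty\},\qquad Y=\{\kappa:\ \|u_0^\alpha\kappa\|_\infty<\infty\}.
\]
The set $X^+=\{v\in X:\ \inf v/u_0>0\}$ is open in $X$.

\begin{lemma}\label{lem:an}
The map $(\kappa,v)\mapsto G(\kappa v^p)$ is real analytic from $Y\times X^+$ to $X$, and its derivative in $v$ is compact.
\end{lemma}

\begin{proof}
We have $\kappa v^p=u_0^{1+\alpha}\cdot(u_0^\alpha\kappa)(v/u_0)^p$, and the second factor is an analytic function of $(\kappa,v)$ with values in $L^\infty$. So it suffices to show that $\varphi\mapsto G(u_0^{1+\alpha}\varphi)$ is compact from $L^\infty$ to $X$.

Let $\gamma>0$. Test the equation of $u_0$ with $(u_0+t)^\gamma\phi$, where $0\le\phi\in E_\e\cap L^\infty$. Discard the term containing $|\n u_0|^2$ and let $t\downarrow0$. This gives, in $E_\e^*$,
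\[
(-\Delta+W)u_0^{1+\gamma}+\gamma Wu_0^{1+\gamma}\le(1+\gamma)\|u_0\|_\infty^\gamma(-\Delta+W)u_0 .
\]
Applying $G$ we get $G(u_0^{1+\gamma})\le C_\gamma u_0$. With $\gamma=\alpha$, this shows that our operator is bounded. With $\gamma=\alpha/2$, it shows that its restriction to functions vanishing in $\BB_R$ has norm tending to $0$ as $R\to\infty$.

It remains to consider $\varphi$ supported in $\BB_R$. Compactness in $E_\e$ follows from Rellich's theorem, and compactness in $C(\overline{\BB_{R+1}})$ from local $W^{2,q}$ estimates. Every image $w$ solves $(-\Delta+W)w=0$ outside $\overline{\BB_R}$, while $u_0$ is a supersolution. By the maximum principle, $\|w/u_0\|_\infty=\max_{\overline{\BB_{R+1}}}|w|/u_0$. This completes the proof.
\end{proof}

For real functions the system \eqref{sys}, with $K$ replaced by $\kappa$, reads
\begin{equation}\label{realsys}
v=G\big(\kappa v^p+(\lambda\cdot\n\omega)v\big),\qquad\int v^2\n\omega=0,
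\end{equation}
where $\omega$ is centred at $\xi/\e$. By Lemma \ref{lem:an}, it is analytic in $(\kappa,v,\lambda)\in Y\times X^+\times\Rn$. It is jointly smooth in these variables and $\xi$. Its linearization in $(v,\lambda)$ is the identity plus a compact operator, so it is invertible whenever it is injective.

\begin{proof}[Proof of Theorem \ref{th:2}{\rm(iii)}]
We may assume that $g_\e$ has finitely many critical points. Let $\xi_0$ be one of the corresponding critical points of $\Psi_\e$, and put $u_0=u_{\xi_0}$. By the uniqueness in Lemma \ref{lem:red}, $u_0$ is real. Its negative part satisfies
\[
\|u_0^-\|_\e^2\le C\|u_0^-\|_{L^{p+1}}^{p-1}\|u_0^-\|_\e^2,\qquad\|u_0^-\|_{L^{p+1}}\le C\e,
\]
with $C$ independent of $\e$. So $u_0^-=0$, and $u_0>0$ by the strong maximum principle.

By Lemma \ref{lem:A}, the implicit function theorem applies to \eqref{realsys} at $(u_0,0)$, with $\kappa=K(\e\,\cdot)$. Hence $\xi\mapsto(u_\xi,\lambda(\xi))\in X^+\times\Rn$ is $C^\infty$ near $\xi_0$, and so is $\Psi_\e$.

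The map $\mathcal T(v)=v-G(K(\e\,\cdot)v^p)$ is analytic and Fredholm. By Lemma \ref{lem:all}(a) and our finiteness assumption, $u_0$ is an isolated zero of $\mathcal T$. In suitable local analytic coordinates centred at $u_0$, $\mathcal T$ has the form $(w,b)\mapsto(w,\tau(w,b))$, where $b$ and $\tau$ are finite dimensional. We now use the \L ojasiewicz inequality \cite{BM}: an analytic map with an isolated zero at $0\in\R^d$ is bounded below in norm by $c|b|^N$ near $0$, for some $N\ge1$. Applied to $\tau(0,\cdot)$, it gives $\|\mathcal T(v)\|_X\ge c\|v-u_0\|_X^N$ near $u_0$.

By \eqref{dconstr}, the map $\xi\mapsto u_\xi$ is an immersion. Together with \eqref{grad} and \eqref{realsys}, this gives
\[
|\n\Psi_\e(\xi)|\ge c|\lambda(\xi)|\ge c\|\mathcal T(u_\xi)\|_X\ge c|\xi-\xi_0|^N .
\]
Since $|\n g_\e(m)|\ge c|\n\Psi_\e(m+s_\e(m))|$, the function $g_\e$ is smooth near each of its critical points, and they all have finite order. Approximate $g_\e$ in $C^1$ by a smooth function that coincides with it near these points. The critical set is unchanged, so $N(\e)\ge\Crit^*(M)$.
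\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{th:3}]
Adding a constant, we may assume $h>0$. Let $d=\dist(\cdot,M)$, and let $\pi$ be the nearest point projection onto $M$. For $m\in M$, let $y^\perp$ be the projection of $y$ onto $N_mM$. We look for $K=1-F$ with
\begin{equation}\label{F}
F\in C_c^\infty(\Rn),\qquad F=h_1(\pi x)\,d(x)^2+O(d^3),
\end{equation}
for a positive function $h_1$ chosen below. Then (H3) holds.

\emph{Step 1: a formula for $g_\e$.} Use the spaces $X,Y$ associated with $W=K=1$ and $u_0=U$. Note that $Y$ contains all functions of polynomial growth. By Lemma \ref{lem:A0}, the system \eqref{realsys} with $\omega$ centred at $0$ has a locally unique solution $(v(\kappa),\lambda(\kappa))$ near $(U,0)$ for $\kappa$ near $1$ in $Y$. This solution is analytic in $\kappa$, and so is
\[
\mathcal E(\kappa)=\frac12\|v(\kappa)\|_{H^1}^2-\frac1{p+1}\int\kappa\,v(\kappa)^{p+1}.
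\]
We have $\mathcal E(1)=c_0$ and $\mathcal E'(1)R=-\langle R\rangle$, where $\langle R\rangle=\frac1{p+1}\int RU^{p+1}$. By uniqueness, $\mathcal E$ is invariant under the reflection $y\mapsto-y$. The function
\[
\Theta(\tau,R)=\tau^{-1}\big(\mathcal E(1-\tau R)-c_0\big)
\]
extends analytically to a neighbourhood of $\{0\}\times Y$, with $\Theta(0,R)=\langle R\rangle$.

Let $\mathcal D=\{(m,s):\ m\in M,\ s\in N_mM,\ |s|\le1\}$. For $F\in C_c^\infty$ define $[F]_\e\colon\mathcal D\to Y$ by
\[
[F]_\e(m,s)(y)=\e^{-2}F\big(m+\e(s+y)\big).
\]
For $F$ as in \eqref{F}, Taylor's formula shows that this is smooth in $(\e,m,s)\in\R\times\mathcal D$, since all its derivatives grow polynomially in $y$. Its value at $\e=0$ is $R_0=h_1(m)|s+y^\perp|^2$.

The numbers $I_j=\langle|y^\perp|^{2j}\rangle$ are positive and independent of $m$, and $\Theta(0,R_0)=h_1(m)(I_0|s|^2+I_1)$. Choose $h_1=h/I_1$. For $(\tau,R)$ near $(0,R_0)$ in $\R\times C^3(\mathcal D;Y)$, the function $s\mapsto\Theta(\tau,R(m,s))$ is strictly convex and has an interior minimum. Call the minimum value $\Gamma(\tau,R)(m)$, and put
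\[
\Gamma_\e[F]=\Gamma(\e^2,[F]_\e).
\]
This function is smooth in $(\e,m)$ for small $|\e|$, and $\Gamma_0[F]=h$. It is even in $\e$, by the reflection invariance of $\mathcal E$.

For small $\e>0$ and $(m,s)\in\mathcal D$, the uniqueness in Lemma \ref{lem:red} gives $\Psi_\e(m+\e s)=\mathcal E(1-\e^2[F]_\e(m,s))$. The uniqueness of $s_\e(m)$ then gives
\begin{equation}\label{gGamma}
g_\e=c_0+\e^2\,\Gamma_\e[F].
\end{equation}

We also need the following estimate, for each integer $\nu\ge2$. As $(\tau,R,S)\to(0,R_0,0)$, with $R,S\in C^{\nu+1}(\mathcal D;Y)$,
\begin{equation}\label{pert}
\big\|\Gamma(\tau,R+S)-\Gamma(\tau,R)-\langle S(\cdot,0)\rangle\big\|_{C^\nu(M)}=o\big(\|S\|_{C^{\nu+1}}\big).
\end{equation}
Indeed, let $s_t(m)$ be the minimum point for $(\tau,R+tS)$. Then
\[
\Gamma(\tau,R+S)(m)-\Gamma(\tau,R)(m)=\int_0^1\big(\de_R\Theta(\tau,R+tS)[S]\big)(m,s_t(m))\,dt .
\]
Uniformly in $t$, we have $s_t\to0$ in $C^\nu$ and $\de_R\Theta(\tau,R+tS)\to\langle\cdot\rangle$ in $C^{\nu+1}(\mathcal D;Y^*)$. This proves \eqref{pert}.

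\emph{Step 2: prescribing $g_\e$ to infinite order in $\e$.} We choose $h_j\in C^\infty(M)$ recursively. Let $F_i\in C_c^\infty$ equal $\sum_{j\le i}h_j(\pi x)d^{2j}$ near $M$. Suppose that
\[
\Gamma_\e[F_i]=h+\e^{2i}e_i+O(\e^{2i+2})
\]
in every $C^\nu(M)$, for some $e_i\in C^\infty(M)$. For $i=1$ this holds by evenness. By \eqref{pert}, adding the term $h_{i+1}(\pi x)d^{2i+2}$ changes $\Gamma_\e$ by $\e^{2i}I_{i+1}h_{i+1}+o(\e^{2i})$. Take $h_{i+1}=-e_i/I_{i+1}$. Smoothness and evenness in $\e$ then give the expansion for $i+1$.

By Borel's lemma there is $F_\infty\in C_c^\infty$ such that $F_\infty-F_i$ vanishes to order $2i+2$ along $M$ for every $i$. Cutting it off near $M$, we may assume $|F_\infty|\le\frac14$. By \eqref{pert},
\begin{equation}\label{flat}
\|\Gamma_\e[F_\infty]-h\|_{C^\nu(M)}=O(\e^i)\qquad\text{for all }\nu\text{ and }i .
\end{equation}
If $h$ is a Morse function, take $K=1-F_\infty$. For all small $\e$, the function $g_\e$ is then a Morse function with $N$ critical points. Theorem \ref{th:2} and Lemma \ref{lem:all}(c) finish the proof in this case.

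\emph{Step 3: degenerate critical points.} Let $Z$ be the critical set of $h$. Choose $\nu\ge2$ such that $|\n h|\ge c\dist(\cdot,Z)^{\nu-1}$ on $M$. If $\|g-h\|_{C^\nu}$ is small and $g-h$ has zero $\nu$-jet on $Z$, then by Taylor's formula the critical set of $g$ is exactly $Z$. We shall correct $F_\infty$ so that $g=\Gamma_\e[F]$ has this property along a sequence of values of $\e$.

Let $\mathcal Q\subset C^\infty(M)$ be a finite dimensional space that maps isomorphically onto the space of $\nu$-jets on $Z$, and fix a norm $|\cdot|$ on it. Let $\Pi\colon C^\nu(M)\to\mathcal Q$ be the bounded projection that preserves these jets. Take $\zeta\in C_c^\infty((1,2))$ with $\langle\zeta(|y^\perp|)\rangle=1$. For $q\in\mathcal Q$ and small $\e$, put
\[
F_{\e,q}(x)=\e^2q(\pi x)\,\zeta(d(x)/\e),\qquad\text{so that}\quad\|F_{\e,q}\|_{C^l}\le C_l\,\e^{2-l}|q| .
\]
As $\e\to0$, uniformly for $|q|\le1$,
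\begin{equation}\label{own}
[F_{\e,q}]_\e\to q(m)\,\zeta(|s+y^\perp|)\qquad\text{in }C^{\nu+1}(\mathcal D;Y).
\end{equation}
To see this, extend $q\circ\pi$ and $d^2$ from a neighbourhood of $M$ to smooth functions that are constant near infinity, the second one positive off $M$. Then $[d^2]_\e(m,s)(y)$ is smooth in $(\e,m,s)$ up to $\e=0$, with derivatives of polynomial growth in $y$, and $t\mapsto\zeta(\sqrt t)$ is smooth with compact support.

By \eqref{flat} we can choose a sequence with $\e_1<\frac12$, $\e_{k+1}\le\e_k^2$ and $\|\Gamma_{\e_k}[F_\infty]-h\|_{C^\nu}\le\e_k^{k+1}$. For a large integer $k_0\ge\nu$, consider the set
\[
\mathcal K=\{\mathbf q=(q_k)_{k\ge k_0}:\ q_k\in\mathcal Q,\ |q_k|\le\e_k^k\},
\]
which is convex and compact in the product topology. For $\mathbf q\in\mathcal K$ put
\[
F_{\mathbf q}=F_\infty+\sum_{j\ge k_0}F_{\e_j,q_j}.
\]
The series converges in every $C^l$, uniformly in $\mathbf q$, and its sum vanishes to infinite order on $M$. Hence $F_{\mathbf q}$ satisfies \eqref{F} and depends continuously on $\mathbf q$. For large $k_0$ we also have $|F_{\mathbf q}|\le\frac12$.

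Fix $k\ge k_0$. We estimate $[F_{\e_j,q_j}]_{\e_k}$ in $C^{\nu+1}(\mathcal D;Y)$ for $j\ne k$. The terms with $j>k$ contribute at most
\[
C\e_k^{-2}\sum_{j>k}\e_j^{\,j+1-\nu}\le C\e_k^{2k+2-2\nu}.
\]
The sum of the functions $F_{\e_j,q_j}$ with $j<k$ is bounded in $C^{\nu+1}$, and it vanishes where $d\le\e_{k-1}$. Its bracket therefore vanishes for $|y|\le\e_k^{-1/2}-1$. Because of the exponential weight in $Y$, it contributes at most $C\e_k^{-2}\exp(-c\,\e_k^{-1/2})$. Since $\e_k\le2^{-2^{k-1}}$, both contributions are $o(\e_k^k)$ as $k\to\infty$.

Combining this with \eqref{pert} and \eqref{own}, we obtain
\[
\Gamma_{\e_k}[F_{\mathbf q}]=h+q_k+r_k(\mathbf q),\qquad\|r_k(\mathbf q)\|_{C^\nu}=o(\e_k^k)\quad\text{as }k\to\infty,
\]
uniformly in $k_0$ and $\mathbf q$. So for $k_0$ large, $\mathbf q\mapsto(-\Pi r_k(\mathbf q))_k$ is a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $\mathbf q$.

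For this $\mathbf q$, the difference $\Gamma_{\e_k}[F_{\mathbf q}]-h$ has zero $\nu$-jet on $Z$ for all $k\ge k_0$, and it tends to zero in $C^\nu$. Take $K=1-F_{\mathbf q}$. By \eqref{gGamma}, the critical set of $g_{\e_k}$ is $Z$ for all large $k$. Theorem \ref{th:2} gives $N(\e_k)=N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Everything follows from Theorems \ref{th:2} and \ref{th:3}, once we check that $\Crit(M)=\Crit^*(M)$ for $n\le3$. In that case $M$ is a point, a circle, or a closed orientable surface. For a point, a circle or a sphere, $\cat(M)=\Morse(M)$.

For genus $g\ge1$ we have $\Crit(M)\ge\ell(M)=3$. Identify $M$ with the compact Riemann surface of $w^2=z^{2g+1}+1$. The map $w\colon M\to\C\cup\{\infty\}$ has exactly three ramification points, and they are the only points above $1$, $-1$ and $\infty$. The only critical points of $\re w/(1+|w|^2)$ on the sphere are $w=\pm1$. Its pull-back to $M$ is therefore a real analytic function with exactly three critical points, and $\Crit^*(M)\le3$.
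\end{proof}

\begin{remark}
Hypothesis (H3) is not used in Sections 2--4. So, under (H1) and (H2) alone, every lower bound on the number of critical points of $\Lambda$ in a compact subset of $\Omega$ that persists under $C^2$-small perturbations is also a lower bound on the number of orbits of solutions of $(S_\e)$.
\end{remark}

\end{document}
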